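# A short proof of Lucyshyn-Wright's characterization of connections in tangent categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucyshyn-Wright proved that a connection on a differential bundle $q:E\to M$ is the same as a vertical connection $K$ for which $\langle p_E,T(q),K\rangle:TE\to E\times_M TM\times_M E$ is invertible. He also gave equivalent formulations by products and biproducts of bundles. We give a short proof of all these equivalences under the original hypotheses. A single identity gives both directions of the first equivalence, and a single cancellation lemma supplies the required linearity.

## 1. Introduction

### Previous results

Cockett and Cruttwell [3] define a connection on a differential bundle $q:E\to M$ as a compatible pair of a vertical connection $K:TE\to E$ and a horizontal connection $H:E\times_MTM\to TE$. They prove that for a connection the map
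$$\Phi=\langle p_E,T(q),K\rangle:TE\longrightarrow E\times_MTM\times_ME$$
is invertible, and that $K$ determines $H$ [3, Props. 5.8, 5.10]. They construct $H$ from $K$ when the category has negatives and some horizontal connection already exists [3, Prop. 5.13].

Lucyshyn-Wright [8, Thms. 8.1, 8.2] proved that invertibility of $\Phi$ suffices in any tangent category, and gave two further characterizations. His proof first develops a theory of biproducts of differential bundles and their partial bundles. It then makes $TE$ a biproduct and derives the axioms for $H$ from properties of biproduct injections. This takes some twenty intermediate results, and the converse is imported from [3].

As far as I know, this is the only proof of the full theorem in the literature. The later papers [1, 6, 10] quote it. Cruttwell and Lanfranchi [5] prove an analogous reconstruction theorem for Ehresmann connections, and identify the connections considered here with the linear Ehresmann connections. That route passes through a second notion of connection. It is also set up for tangent display maps, for which all pullbacks of each $T^n(q)$ must exist and be preserved by the powers of $T$. No such assumption is made in [8] or here.

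### What is new

The theorem is Lucyshyn-Wright's. The contribution of this paper is a simpler proof, based on two observations.

1. Any section $H$ of $\langle p_E,T(q)\rangle$ with $KH=0$ gives a right inverse $\Psi$ of $\Phi$. This requires neither linearity of $H$ nor invertibility of $\Phi$. The main compatibility axiom for $(K,H)$ says exactly that $\Psi$ is also a left inverse. So one calculation proves both directions.
2. When $\Phi$ is invertible, linearity of a map into $TE$ can be tested on its coordinates. This gives both linearity axioms for $H$ and identifies both partial bundles.

The main equivalence, proved in Section 4, therefore uses no biproducts or partial bundles. The other formulations follow from it in Section 5. The argument also shows that the two linearity axioms for $H$ are redundant in the definition of a connection.

We use no result of [8] and no earlier theorem about connections. The only imported facts are the three standard constructions of bundles needed to state the definition.

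Several ingredients are familiar. The formula for $H$ is from [8]. Our coordinate calculation is close to [8, Lemmas 7.5, 7.7], where it is carried out inside an already constructed biproduct. The formula for $\Psi$ is read off the axiom in [3], and is the classical passage from a splitting of a double vector bundle to a decomposition (see [7]). The linearity test is the usual cancellation property of coalgebra homomorphisms (see [9]).

## 2. Definitions and statement

**Conventions.** We compose from right to left, unlike [3, 4, 8]. An *element* of an object is a morphism into it with arbitrary domain, so formulas in elements define morphisms. The symbol $0$ denotes the zero of the relevant fibre.

We work in a tangent category [2] with tangent functor $T$, projection $p$, zero section $z$, addition $+$, vertical lift $\ell$ and flip $c$. These transformations are natural, and $T(p_X)c_X=p_{TX}$. Negatives are not assumed. A limit is *tangential* if every $T^k$ preserves it.

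### Differential bundles

A *differential bundle* [4] is a commutative monoid $q:E\to M$ over $M$, with addition $\sigma$ (written $+$) and zero $\zeta$, together with a *lift* $\lambda:E\to TE$ satisfying the following axioms. On $TE$ we write $+$ for the addition in the fibres of $p_E$, and $\boxplus$ for the addition $T(\sigma)$ in the fibres of $T(q)$.

- **(D1)** The finite fibre powers of $q$ exist and are tangential.
- **(D2)** $T(q)\lambda=z_Mq$, $\ \lambda\zeta=T(\zeta)z_M$, and $\lambda(a+b)=\lambda a\boxplus\lambda b$.
- **(D3)** $p_E\lambda=\zeta q$, $\ \lambda\zeta=z_E\zeta$, and $\lambda(a+b)=\lambda a+\lambda b$.
- **(D4)** The map $\mu(w,e)=\lambda w\boxplus z_Ee$ and the projection to $M$ exhibit $E\times_ME$ as a tangential pullback of $T(q)$ along $z_M$.
- **(D5)** $\ell_E\lambda=T(\lambda)\lambda$.

For another bundle $A$ we write $q_A,\zeta_A,\lambda_A$. A *bundle map* $g:A\to B$ *over* $h$ is a morphism of total spaces with $q_Bg=hq_A$. It is *linear* if $\lambda_Bg=T(g)\lambda_A$. Linear maps compose. The bundles over $M$ and the linear maps over $1_M$ form a category $\mathrm{DBun}_M$.

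The definition of a connection uses three constructions [4, Example 2.4, Lemmas 2.5 and 2.7].

- $(TX,p_X,+,z_X,\ell_X)$ is a differential bundle over $X$.
- $(TE,T(q),\boxplus,T(\zeta),c_ET(\lambda))$ is a differential bundle over $TM$.
- If every finite fibre power of $q_A$ has a tangential pullback along $h$, then the pullback $h^*A$ is a differential bundle, and the projection $h^*A\to A$ is linear over $h$.

Fix a differential bundle $q:E\to M$ satisfying the standing hypothesis of [3, 8].

> **Basic Condition.** Every finite fibre product over $M$ of copies of $E$ and $TM$ exists and is tangential.

The object $TE$ carries two bundle structures:
$$D_1=(TE,p_E,+,z_E,\ell_E),\qquad D_2=(TE,T(q),\boxplus,T(\zeta),c_ET(\lambda)).$$
They are called $\underline TE$ and $T\underline E$ in [8]. The object $Q=E\times_MTM$ also carries two, namely $Q_1=q^*(TM)$ over $E$ and $Q_2=p_M^*E$ over $TM$.

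### Connections

A *vertical connection* is a morphism $K:TE\to E$ with $K\lambda=1$ such that:

- **(C1)** $K:D_2\to E$ is linear over $p_M$;
- **(C2)** $K:D_1\to E$ is linear over $q$.

A *connection* is a vertical connection $K$ together with a section $H:Q\to TE$ of $\langle p_E,T(q)\rangle$ such that:

- **(C3)** $H:Q_1\to D_1$ is linear over $1_E$;
- **(C4)** $H:Q_2\to D_2$ is linear over $1_{TM}$;
- **(C5)** $KH(e,v)=0$;
- **(C6)** $\mu(K\xi,p_E\xi)+H(p_E\xi,T(q)\xi)=\xi$ for all elements $\xi$ of $TE$.

A vertical connection satisfies $qK=qp_E=p_MT(q)$, so the map $\Phi$ of Section 1 is defined. We call $K$ *effective* if $\Phi$ is invertible, that is, if $p_E,T(q),K$ exhibit $TE$ as a fibre product over $M$.

### Biproducts and partial bundles

A *biproduct* of $F_1,F_2,F_3$ in $\mathrm{DBun}_M$ is a bundle $F$ with morphisms $\pi_i:F\to F_i$ and $\iota_i:F_i\to F$ such that
$$\pi_i\iota_i=1,\qquad \pi_i\iota_j=0\ \ (i\ne j),\qquad \textstyle\sum_i\iota_i\pi_i=1.$$
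Here sums and zeros are fibrewise.

Let $(F,\pi_i)$ be a product or biproduct, and let $W_j$ be the product of the two $F_i$ with $i\ne j$. A bundle $D$ over $F_j$ is a *$j$-th partial bundle* of $F$ [8, Def. 5.3] if it has total space $F$ and projection $\pi_j$, and
$$\alpha_j=\langle\pi_i\rangle_{i\ne j}:D\to W_j$$
is linear over $q_{F_j}$ and *cartesian*. Cartesian means that for each linear $g:A\to W_j$ over a composite $q_{F_j}h$, there is a unique linear $u:A\to D$ over $h$ with $\alpha_ju=g$. Lemma 3 below shows that the products we need exist and are fibre products, so the square underlying $\alpha_j$ is a pullback.

**Theorem** (Lucyshyn-Wright). *Let $E$ be a differential bundle satisfying the Basic Condition in an arbitrary tangent category. For a morphism $K:TE\to E$, the following are equivalent.*

- **(a)** *$(K,H)$ is a connection for some $H$.*
- **(b)** *$K$ is an effective vertical connection.*
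- **(c)** *$TE$ underlies a biproduct of $E,TM,E$ in $\mathrm{DBun}_M$ with third projection $K$, third injection $\lambda$, and first and second partial bundles $D_1$ and $D_2$.*
- **(d)** *$K\lambda=1$, and $TE$ underlies a product of $E,TM,E$ in $\mathrm{DBun}_M$ with third projection $K$ and first and second partial bundles $D_1$ and $D_2$.*

*The morphism $H$ in (a) is unique. Hence $(K,H)\mapsto K$ is a bijection from connections to morphisms satisfying any one of (b), (c), (d).*

The last sentence is [8, Thm. 8.2]. The case $E=TM$ is the characterization of affine connections in [8, Thm. 8.4].

## 3. Linear maps

Part (i) of the next lemma is [4, Prop. 2.16], and part (ii) is also standard. Part (iii) is the linearity test.

**Lemma 1.**

- (i) *Linear maps preserve zeros and sums.*
- (ii) *Every zero map $\zeta_Bhq_A:A\to B$ is linear. So is the fibrewise sum of two linear maps over $h$.*
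- (iii) *Let $f_i:B\to C_i$ be linear maps such that $T(q_B)$ and the $T(f_i)$ are jointly monic. A bundle map $g:A\to B$ is linear if every $f_ig$ is linear.*

*Proof.* (i) Let $g:A\to B$ be linear over $h$. Applying $p_B$ to $\lambda_Bg=T(g)\lambda_A$ gives $\zeta_Bhq_A=g\zeta_Aq_A$. Since $q_A$ is split epic, $g$ preserves zeros. By (D3) and naturality of $+$,
$$\lambda_Bg(a+a')=T(g)(\lambda_Aa+\lambda_Aa')=\lambda_Bga+\lambda_Bga'=\lambda_B(ga+ga').$$
We may cancel $\lambda_B$, because $\lambda_Bb=\mu(b,0)$ and $\mu$ is a pullback of the split monomorphism $z$.

(ii) By (D2) and naturality of $z$, every morphism $k$ out of the base of $A$ satisfies
$$T(kq_A)\lambda_A=z\,kq_A.\tag{1}$$
Taking $k=\zeta_Bh$ and using $z_B\zeta_B=\lambda_B\zeta_B$ shows that zero maps are linear. For sums, (D2) gives
$$\lambda_B(g+g')=T(g)\lambda_A\boxplus T(g')\lambda_A=T(g+g')\lambda_A.$$

(iii) Let $g$ lie over $h$. By the hypotheses and (1),
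$$T(f_i)\,\lambda_Bg=\lambda_{C_i}f_ig=T(f_i)\,T(g)\lambda_A,$$
$$T(q_B)\,\lambda_Bg=z\,hq_A=T(q_B)\,T(g)\lambda_A.$$
Joint monicity gives $\lambda_Bg=T(g)\lambda_A$. ∎

## 4. The equivalence of (a) and (b)

Let $K$ be a vertical connection. Put $(F_1,F_2,F_3)=(E,TM,E)$, and call
$$\phi_1=p_E,\qquad \phi_2=T(q),\qquad \phi_3=K$$
the *coordinates* on $TE$. They have the following property.

> **(L)** For $j=1,2$, the coordinate $\phi_j$ is the bundle projection of $D_j$, and each other coordinate $\phi_i:D_j\to F_i$ is linear over $q_{F_j}$.

For $K$ this is (C1) and (C2). The maps $T(q):D_1\to TM$ and $p_E:D_2\to E$ are bundle maps by naturality of $p$. The first is linear by naturality of $\ell$. The second is linear because $T(p_E)c_ET(\lambda)=p_{TE}T(\lambda)=\lambda p_E$.

A morphism $H:Q\to TE$ is a section of $\langle p_E,T(q)\rangle$ satisfying (C5) exactly when
$$\Phi H(e,v)=(e,v,0).\tag{2}$$

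**Lemma 2.** *Let $K$ be a vertical connection and let $H$ be any morphism satisfying (2). Then (C6) holds if and only if $\Phi$ is invertible.*

*Proof.* Suppose $\Phi\xi=(e,v,w)$ and $\Phi\xi'=(e',v',w')$. By (L) and Lemma 1(i),
$$\begin{aligned}
\Phi(\xi+\xi')&=(e,\ v+v',\ w+w')&&\text{if }e=e',\\
\Phi(\xi\boxplus\xi')&=(e+e',\ v,\ w+w')&&\text{if }v=v'.
\end{aligned}$$
The side conditions are exactly those under which the sums are defined.

Since $z_E$ is the zero of $D_1$, we also have $\Phi(z_Ee)=(e,0,0)$. By (D3), (D2) and $K\lambda=1$, we have $\Phi(\lambda w)=(0,0,w)$. The second rule therefore gives $\Phi\mu(w,e)=(e,0,w)$. By (2) and the first rule, the morphism
$$\Psi:E\times_MTM\times_ME\to TE,\qquad \Psi(e,v,w)=\mu(w,e)+H(e,v)$$
is well defined and satisfies
$$\Phi\Psi=1.$$
Axiom (C6) is the equation $\Psi\Phi=1$. A right inverse of $\Phi$ is also a left inverse if and only if $\Phi$ is invertible. ∎

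**Proof of (a) ⇒ (b), and of uniqueness.** A connection satisfies (2) and (C6), so $\Phi$ is invertible by Lemma 2. Then (2) determines $H$. ∎

**Proof of (b) ⇒ (a).** Now $TE$ is a fibre product of $E,TM,E$. By the Basic Condition $T$ preserves it, so the three maps $T(\phi_i)$ are jointly monic. Thus (L) and Lemma 1(iii) give the following test.

> **(T)** For $j=1,2$, a bundle map $g$ into $D_j$ is linear if $\phi_ig$ is linear for both $i\ne j$.

Define $H(e,v)=\Phi^{-1}(e,v,0)$. It satisfies (2), and hence (C6) by Lemma 2. By (2), it is a bundle map $Q_j\to D_j$ over the identity for $j=1,2$. Its two coordinates other than the $j$-th are the projection $Q_j\to F_{3-j}$ of a pullback bundle and a zero map. Both are linear, so (T) gives (C3) and (C4). ∎

## 5. The product and biproduct formulations

By Lemma 1(i) and (ii), $\mathrm{DBun}_M$ is enriched in commutative monoids, so its finite products and biproducts coincide. Explicitly, a product has injections determined by $\pi_i\iota_i=1$ and $\pi_i\iota_j=0$ for $i\ne j$. In a biproduct, $\sum_i\iota_ig_i$ is the unique morphism with components $g_i$.

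We also need the usual Whitney sum (compare [4, §5]). We verify it under exactly our hypotheses.

**Lemma 3.** *Let $A_1,\dots,A_n$, with $n\ge1$, each be $E$ or $TM$. Every fibre product $(W,\pi_i)$ of the $A_i$ over $M$ carries a bundle structure making it their product in $\mathrm{DBun}_M$. Conversely, every product of the $A_i$ in $\mathrm{DBun}_M$ is a tangential fibre product.*

*Proof.* By the Basic Condition, an element of $T^kW$ is a tuple of elements of the $T^kA_i$ over a common element of $T^kM$. The $m$-th fibre power of $W$ is a fibre product of $m$ copies of each $A_i$. So it exists, and $T^k$ carries it to the $m$-th fibre power of $T^kW$. This is (D1).

Define the zero, sum and lift of $W$ componentwise. If the $a_i$ lie over $x$, then all the $\lambda_{A_i}a_i$ lie over $z_Mx$. So the lift is well defined and satisfies the first equation of (D2). By naturality, $p,z,+,\ell$ act componentwise, as does $T^k$ of any componentwise map. Hence the monoid laws and the remaining equations of (D2), (D3) and (D5) hold, because they hold in each component.

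Axiom (D4) for a bundle $A$ over $M$ says that, for every $k\ge0$ and every element $x$ of $T^kM$, the map $T^k(\mu)$ induces a bijection
$$\{\text{pairs of elements of }T^kA\text{ over }x\}\longrightarrow\{\text{elements of }T^{k+1}A\text{ over }T^k(z_M)x\}.$$
For $W$ this function is the product of the corresponding bijections for the $A_i$. So $W$ is a differential bundle.

The $\pi_i$ are linear by construction, and a tuple of linear maps is linear by Lemma 1(iii). Thus $W$ is a product in $\mathrm{DBun}_M$. Any other product is isomorphic to it compatibly with the projections, which proves the converse. ∎

**Proof of (b) ⇒ (c).** By Lemma 3, $TE$ underlies a product, and hence a biproduct, with projections $\phi_1,\phi_2,\phi_3$. Its third injection is $\lambda$, because $\Phi(\iota_3w)=(0,0,w)=\Phi(\lambda w)$.

Fix $j\in\{1,2\}$. The map $\alpha_j:D_j\to W_j$ has linear components by (L), so it is linear by Lemma 1(iii). Let $g:A\to W_j$ be linear over $q_{F_j}h$. A bundle map $u:A\to D_j$ over $h$ with $\alpha_ju=g$ is precisely a morphism whose $j$-th coordinate is $hq_A$ and whose other coordinates are the components of $g$. There is exactly one such morphism because $\Phi$ is invertible, and it is linear by (T). So $D_j$ is a $j$-th partial bundle. ∎

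**Proof of (c) ⇒ (d).** A biproduct is a product, and $K\lambda=\pi_3\iota_3=1$. ∎

**Proof of (d) ⇒ (b).** By the definition of partial bundle, $\pi_1=p_E$ and $\pi_2=T(q)$. For $j=1,2$, the map $K=\pi_3$ is the linear map $\alpha_j:D_j\to W_j$ followed by a projection of $W_j$. This gives (C2) and (C1), so $K$ is a vertical connection. By Lemma 3, the projections $p_E,T(q),K$ exhibit $TE$ as a fibre product, so $K$ is effective. ∎

This completes the proof of the theorem.

## 6. Two consequences

The remaining descriptions in [8] can be read off in coordinates. The zeros of $D_1$ and $D_2$ satisfy $\Phi(z_Ee)=(e,0,0)$ and $\Phi(T(\zeta)v)=(0,v,0)$. So the first two injections in (c) are $z_E$ and $T(\zeta)$. By (2), $H$ is the inclusion of the first two summands.

The proof also shortens the definition of a connection.

**Corollary.** *Axioms (C3) and (C4) follow from the other conditions in the definition of a connection.*

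*Proof.* Let $K$ be a vertical connection, and let $H$ be a section of $\langle p_E,T(q)\rangle$ satisfying (C5) and (C6). By Lemma 2, $\Phi$ is invertible. By (2), $H$ is then the morphism constructed in the proof of (b) ⇒ (a), which satisfies (C3) and (C4). ∎
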